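\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Classifying simply connected wandering domains\\ with Harnack's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benini, Evdoridou, Fagella, Rippon and Stallard proved that a simply connected wandering domain of a transcendental entire function is contracting, semi-contracting or eventually isometric, and that the hyperbolic distortion along any one orbit decides which. We deduce the whole of this theorem from Harnack's inequality, applied to quotients of consecutive iterates. The three cases and both distortion criteria follow from a single comparison of two sequences. We also give short proofs of the two companion results, namely the classification by distance to the boundary and the existence of bounded escaping wandering domains of all nine resulting types.
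\end{abstract}

\section{Introduction}

Let $f:\C\to\C$ be a transcendental entire function. Its \emph{Fatou set} is the largest open set on which the iterates $f^n$ form a normal family, and the components of this set are the \emph{Fatou components}; see \cite{Ber93} for background. Given a Fatou component $U=U_0$, we write $U_n$ for the one that contains $f^n(U)$. If the $U_n$ are all different, then $U$ is a \emph{wandering domain}, and it is \emph{escaping} if $f^n\to\infty$ on $U$. Rational maps have no wandering domains \cite{Sul85}, but entire functions can have them \cite{Bak76}.

The dynamics inside multiply connected wandering domains was described in \cite{BRS13}. For simply connected ones, a classification was found by Benini, Evdoridou, Fagella, Rippon and Stallard \cite{BEFRS22}. Our purpose is to give a simpler proof of their main theorem.

Let $U$ be a simply connected wandering domain. It is well known that every $U_n$ is then simply connected; we recall the reason in Section~\ref{sec:A}. We denote the hyperbolic density and distance of a domain $V$ by $\rho_V$ and $\dist_V$, with $\rho_\D(w)=2/(1-|w|^2)$. For $z,z'\in U$, the Schwarz--Pick lemma shows that
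\[
d_n(z,z'):=\dist_{U_n}(f^n(z),f^n(z'))
\]
is non-increasing in $n$, so it has a limit $c(z,z')\ge0$. The sequence reaches $0$ exactly for the pairs in
\[
E:=\{(z,z')\in U\times U: f^k(z)=f^k(z')\text{ for some }k\ge0\}.
\]
This set contains the diagonal, but for each $z$ only countably many $z'$ satisfy $(z,z')\in E$.

\begin{defn}[Distortion along an orbit]\label{def:dist}
For $z\in U$ and $n\ge0$, the \emph{hyperbolic distortion} of $f$ at the point $p=f^n(z)$ is
\[
\lambda_n(z):=\lim_{\zeta\to p}\frac{\dist_{U_{n+1}}(f(\zeta),f(p))}{\dist_{U_n}(\zeta,p)}
=\frac{\rho_{U_{n+1}}(f(p))\,|f'(p)|}{\rho_{U_n}(p)}\in[0,1].
\]
\end{defn}

The main theorem, \cite[Theorem A]{BEFRS22}, is as follows.

\begin{thmA}[Classification by hyperbolic distance]
A simply connected wandering domain $U$ of a transcendental entire function is of exactly one of the following types.
\begin{itemize}
\item[\rm(1)] \emph{Contracting}: $c(z,z')=0$ for all $z,z'\in U$.
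\item[\rm(2)] \emph{Semi-contracting}: $d_n(z,z')>c(z,z')>0$ for all $(z,z')\in (U\times U)\setminus E$ and all $n\ge0$.
\item[\rm(3)] \emph{Eventually isometric}: there is $N$ such that $d_n(z,z')=c(z,z')>0$ for all $(z,z')\in (U\times U)\setminus E$ and all $n\ge N$.
\end{itemize}
Furthermore, for any $z\in U$, type {\rm(1)} occurs if and only if $\sum_{n}(1-\lambda_n(z))=\infty$, and type {\rm(3)} occurs if and only if $\lambda_n(z)=1$ for all large $n$.
\end{thmA}

The proof in \cite{BEFRS22} passes to self maps $g_n$ of $\D$ that fix $0$. The two directions of the series criterion are proved there by separate arguments by contradiction \cite[Theorem 2.1]{BEFRS22}. Each applies the method of Beardon and Carne \cite{BC92} to long compositions starting at a suitably late time. Type (3) is then treated by a third argument, using the case of equality in the Schwarz--Pick lemma.

The closest precursor of our proof is an alternative indicated after \cite[Theorem 2.5]{BEFRS22}, in which estimates for $|g_n(w)/w|$ are multiplied together. The lower estimate there requires $|w|\le|g_n'(0)|$, and the argument has to be completed with Hurwitz's theorem. More recently, Abate and Short \cite{AS25} studied the limit functions of such compositions and extended the series criterion to Riemann surfaces. Ferreira and Rempe \cite[Proposition 1.1]{FR24} showed that the sequences $1-\lambda_n(z)$ for different $z$ are comparable. This gives an infinitesimal trichotomy, and they quote Theorem~A for the corresponding statement about distances in simply connected domains.

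Our proof compares distances with distortion directly. The factor by which $\tanh(d_n(z,z')/2)$ shrinks at step $n$ and the number $\lambda_n(z)$ are the moduli, at $z'$ and at $z$, of one holomorphic function $h_n:U\to\overline\D$. Neither the domain nor the two points depend on $n$, so the same Harnack constant serves at every step. The resulting comparison is two-sided and holds for every pair outside $E$, so it proves all the assertions of Theorem~A together. We need no late starting time, no smallness condition, no limit functions and no case of equality.

The function $h_n$ is the quotient used in \cite{BC92}, that is, the hyperbolic difference quotient of Beardon and Minda \cite{BM04}, pulled back to $U$. The comparison could also be derived from their sharp inequalities, so what we claim is a simpler argument rather than a new inequality.

The second classification, \cite[Theorem C]{BEFRS22}, concerns the Euclidean distances
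\[
\delta_n(z):=\dist(f^n(z),\partial U_n).
\]

\begin{thmB}[Classification by distance to the boundary]
For $U$ as in Theorem~A, exactly one of the following statements is true.
\begin{itemize}
\item[\rm(a)] $\liminf_{n\to\infty}\delta_n(z)>0$ for all $z\in U$.
\item[\rm(b)] There are $n_k\to\infty$ and $m_k\to\infty$ such that $\delta_{n_k}(z)\to0$ and $\liminf_{k\to\infty}\delta_{m_k}(z)>0$ for all $z\in U$.
\item[\rm(c)] $\delta_n(z)\to0$ for all $z\in U$.
\end{itemize}
\end{thmB}

\subsubsection*{Construction of examples}

The two classifications allow nine combinations, and all of them occur \cite[Theorem E]{BEFRS22}. To complete the picture we give a short proof of this too. A wandering domain is \emph{$k$-super-attracting} if it contains $k$ points whose orbits consist of critical points.

\begin{thmC}[Existence of all types]
{\rm(a)} Every combination of a type in Theorem~A with a case of Theorem~B is realized by a bounded, simply connected, escaping wandering domain of some transcendental entire function.

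{\rm(b)} For every $k\ge1$, some transcendental entire function has a $k$-super-attracting wandering domain that is bounded, simply connected and escaping.
\end{thmC}

From \cite[Section 5]{BEFRS22} we take the plan of approximating Blaschke products on a row of disks, and of trapping the boundaries between two families of circles by following a path that crosses them. As in Boc Thaler's work \cite{BT21}, the domains are confined by finite sets of non-escaping points.

Three changes shorten the proof. First, our Blaschke products fix $0$, so Schwarz's lemma gives the required nesting of circles. Second, the theorems of Montel and Hurwitz replace the existence criterion \cite[Theorem D]{BEFRS22}. Third, the type is read off from degrees and from derivatives along one orbit, so no asymptotically sharp comparison of hyperbolic distances is needed. Evdoridou, Mart\'i-Pete and Rempe \cite{EMR26} obtain the nine types with smooth boundaries from a general conjugacy theorem, which we do not use. We do not treat boundary regularity or rates of contraction.

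\subsubsection*{Structure of the paper}

Sections~\ref{sec:H} and~\ref{sec:A} contain the whole proof of Theorem~A. Theorem~B is proved in Section~\ref{sec:B}. Section~\ref{sec:con} gives the construction, and Section~\ref{sec:C} deduces Theorem~C from it.

\section{Harnack's inequality for bounded holomorphic functions}\label{sec:H}

Harnack's inequality states that, given points $z,z'$ of a domain $U$, there is a constant $C=C(U,z,z')$ such that $u(z')\le Cu(z)$ for every non-negative harmonic function $u$ on $U$. We use it in the following form.

\begin{lem}[Harnack's inequality for $1-|h|$]\label{lem:H}
Every holomorphic function $h:U\to\overline\D$ satisfies
\[
1-|h(z')|\le C\,(1-|h(z)|).
\]
\end{lem}

\begin{proof}
After a rotation we may assume that $h(z)\ge0$. Since $1-\Re h$ is non-negative and harmonic,
\[
1-|h(z')|\le 1-\Re h(z')\le C\,(1-\Re h(z))=C\,(1-|h(z)|).\qedhere
\]
\end{proof}

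\section{Distances between orbits: Proof of Theorem A}\label{sec:A}

We first recall, as in \cite{BEFRS22}, why the $U_n$ are simply connected. By a theorem of Baker (see \cite[Theorem 3.1]{Bak84}), if a transcendental entire function has a multiply connected Fatou component, then all its Fatou components are bounded. So if $U_n$ were multiply connected, then $f^n:U\to U_n$ would be proper, which the Riemann--Hurwitz formula forbids.

For non-negative sequences we write $x_n\asymp y_n$ if $C^{-1}y_n\le x_n\le Cy_n$ for all $n\ge0$, with $C$ independent of $n$. Such sequences vanish at the same indices, and their sums converge or diverge together. Put
\[
t_n(z,z'):=\tanh\frac{d_n(z,z')}2,
\qquad\text{and}\qquad
q_n(z,z'):=\frac{t_{n+1}(z,z')}{t_n(z,z')}\in(0,1]\quad\text{for }(z,z')\notin E.
\]

\begin{lem}[Contraction and distortion are comparable]\label{lem:main}
If $(z,z')\in(U\times U)\setminus E$, then
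\[
1-q_n(z,z')\asymp1-\lambda_n(z).
\]
\end{lem}

\begin{proof}
Let $\varphi_n:U_n\to\D$ be a Riemann map that vanishes at $f^n(z)$, and let $F_n=\varphi_n\circ f^n$ on $U$. Then $F_n$ is non-constant and $|F_n(\zeta)|=t_n(z,\zeta)$, so $|F_{n+1}|\le|F_n|$. Hence
\[
h_n:=F_{n+1}/F_n
\]
has only removable singularities and maps $U$ into $\overline\D$. By definition, $|h_n(z')|=q_n(z,z')$. Letting $\zeta\to z$ in $|h_n(\zeta)|=t_{n+1}(z,\zeta)/t_n(z,\zeta)$, and using $\tanh x\sim x$ as $x\to0$, we get $|h_n(z)|=\lambda_n(z)$. Now apply Lemma~\ref{lem:H} to $h_n$, with the two points in either order.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix any $z_0\in U$ and put $\mu_n=1-\lambda_n(z_0)$. Since $q_n$ is symmetric, Lemma~\ref{lem:main} gives $1-\lambda_n(z)\asymp1-\lambda_n(\zeta)$ whenever $(z,\zeta)\notin E$. Given $z\in U$, all but countably many $\zeta\in U$ satisfy both $(z,\zeta)\notin E$ and $(z_0,\zeta)\notin E$, so $1-\lambda_n(z)\asymp\mu_n$. Thus every pair $(z,z')\notin E$ satisfies
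\begin{equation}\label{eq:key}
\tanh\frac{c(z,z')}2=t_0(z,z')\prod_{n=0}^\infty q_n(z,z'),
\qquad\text{where}\qquad 1-q_n(z,z')\asymp\mu_n .
\end{equation}
A product of factors $q_n\in(0,1]$ is zero if and only if $\sum(1-q_n)=\infty$. Also, $d_{n+1}=d_n$ if and only if $q_n=1$, that is, if and only if $\mu_n=0$. So \eqref{eq:key} gives the following.
\begin{itemize}
\item[(1)] If $\sum\mu_n=\infty$, then $c=0$ outside $E$, and trivially also on $E$.
\item[(2)] If $\sum\mu_n<\infty$ and $\mu_n>0$ infinitely often, then outside $E$ we have $c>0$ and $d_{n+1}<d_n$ infinitely often. Hence $d_n>c$ for every $n$.
\item[(3)] If $\mu_n=0$ for all $n\ge N$, then outside $E$ we have $d_n=c>0$ for all $n\ge N$.
\end{itemize}
The three hypotheses cover all possibilities. The three conclusions exclude one another, because $E\ne U\times U$. So $U$ has exactly one type, and each implication is an equivalence. As $z_0$ was arbitrary, this also proves both criteria.
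\end{proof}

\begin{rem*}
The same proof applies to the forward compositions of any sequence of non-constant holomorphic maps $f_n:U_n\to U_{n+1}$ between simply connected proper subdomains of $\C$, a setting considered in \cite{BEFRS24}.
\end{rem*}

\section{Distance to the boundary: Proof of Theorem B}\label{sec:B}

We use a standard estimate for the quasihyperbolic metric, due to Gehring and Palka \cite{GP76}; compare \cite[Lemma 4.1]{BEFRS22} and \cite[Theorem 3.3]{BEFRS24}. The function $\delta(\zeta)=\dist(\zeta,\partial U_n)$ is $1$-Lipschitz, and $1/\delta\le2\rho_{U_n}$ by Koebe's one-quarter theorem. Integrating along the hyperbolic geodesic $\gamma$ from $f^n(z)$ to $f^n(z')$ gives
\[
\left|\log\frac{\delta_n(z')}{\delta_n(z)}\right|\le\int_\gamma\frac{|d\zeta|}{\delta(\zeta)}\le2d_n(z,z')\le2d_0(z,z').
\]
So $\delta_n(z)\asymp\delta_n(z')$ for all $z,z'\in U$. Fix $z_0\in U$. Then (a), (b) or (c) holds according as
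\[
\liminf_{n\to\infty}\delta_n(z_0)>0,\qquad
0=\liminf_{n\to\infty}\delta_n(z_0)<\limsup_{n\to\infty}\delta_n(z_0),\qquad\text{or}\qquad
\delta_n(z_0)\to0.
\]
This proves Theorem~B.

\section{Wandering domains modelled on Blaschke products}\label{sec:con}

\subsection{Approximation}

We use Runge's theorem with interpolation (see \cite{EL87} or \cite[Appendix]{BT21}). Let $K$ be compact with connected complement, let $Y\subset K$ be finite and let $\psi$ be holomorphic near $K$. Then $\psi$ is the uniform limit on $K$ of polynomials that have the same values and first derivatives as $\psi$ on $Y$. The following consequence is a version of the main lemma of \cite{EL87}.

\begin{lem}[Approximation on a row of sets]\label{lem:runge}
For $n\ge0$, let $K_n\subset D(4n,2)$ be the union of a closed disk and a finite set, let $Y_n\subset K_n$ be finite, let $\psi_n$ be holomorphic near $K_n$, and let $\varepsilon_n>0$. Then there is an entire function $f$ such that, for every $n$, we have $|f-\psi_n|<\varepsilon_n$ on $K_n$, and $f=\psi_n$ and $f'=\psi_n'$ on $Y_n$.
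\end{lem}

\begin{proof}
We may assume that $(\varepsilon_n)$ decreases. The set $Q_n=\{z:|z|\le4n-2\}$ contains $K_0,\dots,K_{n-1}$ and is disjoint from $K_n$, and $Q_n\cup K_n$ has connected complement. So we can choose polynomials $p_n$ successively such that
\[
|p_n|<2^{-n-1}\varepsilon_n\ \text{ on }Q_n,\qquad
|p_0+\dots+p_n-\psi_n|<2^{-n-1}\varepsilon_n\ \text{ on }K_n.
\]
We also require that $p_n$ and its derivative vanish on $Y_0\cup\dots\cup Y_{n-1}$, and that $p_0+\dots+p_n-\psi_n$ and its derivative vanish on $Y_n$. Then $f=\sum p_n$ has the stated properties.
\end{proof}

\subsection{The construction}

Given numbers $a_n\in[0,1)$, $n\ge0$, put
\[
M_n(w)=4n+\frac{w+a_n}{1+a_nw},\qquad z_n=M_n(0)=4n+a_n,\qquad \eta_n=2^{-n-1}.
\]
We use the M\"obius map $M_n$ as a coordinate on $M_n(\D)=D(4n,1)$.

\begin{thm}[Construction]\label{thm:con}
For $n\ge0$, let $b_n$ be a finite Blaschke product with $b_n(0)=0$, and let $X_n\subset\D$ be a finite set containing $0$. Then there is a transcendental entire function $f$ with an orbit $(U_n)$ of simply connected escaping wandering domains such that, for all $n\ge 0$:
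\begin{itemize}
\item[\rm(i)] $D(4n,1-\eta_n)\subset U_n\subset D(4n,1+\eta_n)$;
\item[\rm(ii)] $M_n(X_n)\subset U_n$, and $g_n:=M_{n+1}^{-1}\circ f\circ M_n$ satisfies $g_n=b_n$ and $g_n'=b_n'$ on $X_n$, so in particular $f(z_n)=z_{n+1}$;
\item[\rm(iii)] $f:U_n\to U_{n+1}$ is proper of degree $\deg b_n$;
\item[\rm(iv)] $\prod_{j<n}\lambda_j(z_0)\ge\kappa\prod_{j<n}|b_j'(0)|$, where $\kappa>0$ does not depend on $n$.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{Step 1: the function $f$.}
Choose $r_n\in(0,1)$ strictly increasing to $1$, and put
\[
R_n=1/r_n,\qquad \Delta_n'=M_n(D(0,r_n)),\qquad \Delta_n=M_n(D(0,R_n)).
\]
We take each $r_n$ so close to $1$ that $D(0,r_n)$ contains $X_n$ and the zeros of $b_n$, that $b_n$ and $M_{n+1}\circ b_n$ have no poles in $\overline{D(0,R_n)}$, and that
\begin{equation}\label{eq:size}
D(4n,1-\eta_n)\subset\Delta_n',\qquad M_n\bigl(\overline{D(0,R_n^2)}\bigr)\subset D(4n,1+\eta_n).
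\end{equation}
By Schwarz's lemma, $|b_n(w)|\le|w|$ for $|w|\le1$. By reflection in the unit circle, $|b_n(w)|\ge|w|$ for $|w|\ge1$. So the following statements hold for $g=b_n$:
\begin{gather}
|g(w)|<r_{n+1}\ \text{ for }|w|\le r_n,\qquad |g(w)|>R_{n+1}\ \text{ for }|w|=R_n;\label{eq:nest}\\
g\text{ has exactly $\deg b_n$ zeros in each of $D(0,r_n)$ and $D(0,R_n)$.}\label{eq:zeros}
\end{gather}
By compactness and Rouch\'e's theorem, they also hold for every holomorphic $g$ that is close enough to $b_n$ on $\overline{D(0,R_n)}$.

The finite set
\[
P_n=\{M_n(R_n^2\omega):\omega^{2^{n+2}}=1\}
\]
lies in $D(4n,2)\setminus\overline{\Delta_n}$. Apply Lemma~\ref{lem:runge} with $K_n=\overline{\Delta_n}\cup P_n$ and $Y_n=M_n(X_n)\cup P_n$, taking $\psi_n=M_{n+1}\circ b_n\circ M_n^{-1}$ near $\overline{\Delta_n}$ and $\psi_n(z)=z$ near $P_n$. If the $\varepsilon_n$ are small enough, then each $g_n$ is holomorphic on $\overline{D(0,R_n)}$ and satisfies \eqref{eq:nest} and \eqref{eq:zeros}. The function $f$ has infinitely many fixed points and is not the identity, so it is transcendental.

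By \eqref{eq:nest}, $f(\Delta_n')\subset\Delta_{n+1}'$, so the iterates tend to $\infty$ uniformly on $\Delta_n'$. Hence $\Delta_n'$ lies in a Fatou component $U_n$, throughout which the iterates tend to $\infty$. This gives (ii). Since $P_n$ consists of fixed points, it also shows that $U_n\cap P_n=\emptyset$.

\medskip
\textbf{Step 2: $f^n(U_0)\subset\Delta_n$.}
The functions $G_n=M_n^{-1}\circ f^n$ are meromorphic on $U_0$ and vanish at $z_0$. By Step~1, $G_n/R_n^2$ omits all $2^{n+2}$-th roots of unity, and in particular $\pm1$ and $\pm i$. By Montel's theorem, and since $R_n\to1$, a subsequence of $(G_n)$ converges locally uniformly to a meromorphic function $G$ with $G(z_0)=0$.

We have $G(U_0)\subset\D$. This is clear if $G$ is constant. Otherwise $G$ omits a dense subset of $\partial\D$ by Hurwitz's theorem. The set $G(U_0)$ is then open, connected and disjoint from $\partial\D$, and it contains $0$.

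Let $\gamma$ be any compact path in $U_0$ starting at $z_0$. We have just shown that $\max_\gamma|G_n|<1$ for infinitely many $n$. Suppose that $\max_\gamma|G_m|\ge R_m$ for some $m$. Then $|G_m|=R_m$ at some point of $\gamma$, and at that point $|G_{m+1}|=|g_m\circ G_m|>R_{m+1}$ by \eqref{eq:nest}. By induction, $\max_\gamma|G_n|\ge R_n>1$ for all $n\ge m$, which is a contradiction. So $|G_n|<R_n$ on $U_0$ for every $n$, as required.

\medskip
\textbf{Step 3: the remaining properties.}
By Step~2, the Fatou component $U_0$ is bounded, so $f^n:U_0\to U_n$ is proper and hence onto. Therefore
\[
\Delta_n'\subset U_n\subset\Delta_n .
\]
Together with \eqref{eq:size} this gives (i), so the $U_n$ are all different. Together with \eqref{eq:zeros} it shows that the proper map $f:U_n\to U_{n+1}$ takes the value $z_{n+1}$ exactly $\deg b_n$ times, which is (iii).

On a Jordan curve in $U_n$ we have $|f^j-4(n+j)|<2$ for all $j$. By the maximum principle the same is true inside the curve, so its interior lies in the Fatou set, and hence in $U_n$. Thus $U_n$ is simply connected.

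Finally, $r_nM_n^{-1}$ maps $U_n$ into $\D$ and $z_n$ to $0$, so $\rho_{U_n}(z_n)\ge2r_n/|M_n'(0)|$. By (ii) and the chain rule,
\[
\prod_{j<n}\lambda_j(z_0)
=\frac{\rho_{U_n}(z_n)\,|M_n'(0)|}{\rho_{U_0}(z_0)\,|M_0'(0)|}\prod_{j<n}|b_j'(0)|
\ge\frac{2r_0}{\rho_{U_0}(z_0)\,|M_0'(0)|}\prod_{j<n}|b_j'(0)|,
\]
which is (iv).
\end{proof}

\section{Realizing the types: Proof of Theorem C}\label{sec:C}

We apply Theorem~\ref{thm:con} with $b_n=B_{s_n}$, where
\[
B_s(w)=w\,\frac{s-w^k}{1-sw^k},\qquad 0\le s\le1.
\]
This is a Blaschke product of degree $k+1$ if $s<1$, and it is the identity if $s=1$. In both cases $B_s'(0)=s$.

\subsection{The nine types}

Take $k=1$ and $X_n=\{0\}$. The following choices of $(s_n)$ fix the type in Theorem~A, whatever $(a_n)$ may be.
\begin{itemize}
\item[(1)] If $s_n=0$, then $\lambda_n(z_0)=0$ by (ii), so $U_0$ is contracting.
\item[(2)] If $s_n=1-2^{-n-1}$, then $\prod\lambda_n(z_0)>0$ by (iv), so $\sum(1-\lambda_n(z_0))<\infty$. By (iii), $f:U_n\to U_{n+1}$ has degree $2$, so $\lambda_n(z_0)<1$ for all $n$ by the Schwarz--Pick lemma. Hence $U_0$ is semi-contracting.
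\item[(3)] If $s_n=1$, then $f:U_n\to U_{n+1}$ is a conformal isomorphism by (iii), so $U_0$ is eventually isometric.
\end{itemize}
On the other hand, (i) gives
\[
|\delta_n(z_0)-(1-a_n)|\le\eta_n\to0,
\]
whatever $(s_n)$ may be. So we obtain case (a) of Theorem~B by taking $a_n=0$, case (c) by taking $a_n=n/(n+1)$, and case (b) by using the first formula for even $n$ and the second for odd $n$. This proves part (a) of Theorem~C.

\subsection{Orbits of critical points}

Let $k\ge1$ and $x\in(0,1)$. The real number $B_s'(x)$ depends continuously on $s$. It equals $-kx^k/(1-x^{2k})<0$ when $s=x^k$, and it equals $1$ when $s=1$. So $B_s'(x)=0$ for some $s\in(x^k,1)$, and for this $s$ we have $B_s(x)\in(0,1)$.

Starting from $x_0=1/2$, we can therefore choose $s_n$ and $x_{n+1}\in(0,1)$ successively so that
\[
b_n'(x_n)=0\qquad\text{and}\qquad b_n(x_n)=x_{n+1}.
\]
If $\omega^k=1$, then $b_n(\omega w)=\omega b_n(w)$, so $\omega x_n$ is a critical point of $b_n$ with image $\omega x_{n+1}$. Apply Theorem~\ref{thm:con} with $a_n=0$ and $X_n=\{0\}\cup\{\omega x_n:\omega^k=1\}$. By (ii), the sequences $(4n+\omega x_n)_{n\ge0}$ are $k$ disjoint orbits of $f$ that start in $U_0$ and consist of critical points. This proves part (b).

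\end{document}
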